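\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{imain}{Theorem}
\renewcommand{\theimain}{\Roman{imain}}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HHI}{\mathbf{H}^{\infty}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\Isom}{\mathrm{Is}}
\newcommand{\Isomi}{\Isom(\HHI)}
\newcommand{\Mob}{\mathrm{M\ddot ob}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\ro}{\varrho}
\newcommand{\fhi}{\varphi}

\title[Self-representations of the M\"obius group: a short proof]{A short proof of the classification of self-representations of the M\"obius group}
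\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monod and Py showed that the irreducible self-representations of the infinite-dimensional M\"obius group form a one-parameter family. We give a short, self-contained proof.

The classification is reduced to the equation $\fhi(ab)=\fhi(a)\fhi(b)$, which comes from the hyperbolic theorem of Pythagoras. Continuity is never assumed and follows at the end.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Context}
Let $E$ be a separable real Hilbert space of infinite dimension. Its M\"obius group $\Mob(E)$ has endomorphisms with no counterpart for $\R^n$. Monod and Py~\cite{MP19} found a family of them, indexed by $0<t\leq 1$, which turn homotheties of ratio $\lambda$ into similarities of ratio $\lambda^t$. They proved that every irreducible self-representation is conjugate to a member of this family.

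Their proof passes through finite dimensions. It uses the construction and classification in~\cite{MP14} of the actions of $\Isom(\mathbf H^n)$ on the infinite-dimensional hyperbolic space $\HHI$, which involve the principal series. It also uses Tsankov's automatic continuity theorem~\cite{Tsankov} and a boundedness theorem of Ricard and Rosendal~\cite{RR}.

Several parts have been revisited since. Monod~\cite{Monod} gave a direct proof of the inequality behind the construction. Duchesne~\cite{Duchesne} proved automatic continuity for the whole group. Duchesne and Simon~\cite{DS} recovered the classification of continuous representations through boundary maps and cross-ratios; see~\cite{Ruiz,WY} for boundary methods in the complex case. Belton, Guillot, Khare and Putinar~\cite{BGKP} determined all distance preservers of $\HHI$, using Krein's classification of screw lines.

The proof below depends on none of these results. Besides elementary Hilbert space theory, it needs the fixed-point theorems of Cartan and of Schauder--Tychonoff.

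\subsection{Formal statements}
We begin with the existence statement in M\"obius terms.

\begin{imain}\label{thm:mob}
Let $0<t\leq 1$. There is a continuous homomorphism $\Mob(E)\to\Mob(E)$ such that:
\begin{itemize}
\item a similarity of ratio $\lambda$ is sent to a similarity of ratio $\lambda^t$;
\item the image of the translation by $v$ has translation part of norm $\|v\|^t$;
\item the resulting isometric action of $\Isom(E)$ on $E$ is affinely cyclic: the orbit of $0$ lies in no proper closed affine subspace.
\end{itemize}
The resulting action of the similarity group preserves no proper non-empty closed affine subspace of $E$.
\end{imain}

The group $\Mob(E)$ is isomorphic to $\Isomi$, which acts linearly on a Minkowski space. Irreducibility refers to this linear action. The main result of~\cite{MP19} consists of the next two theorems.

\begin{customthm}{\ref{thm:mob}\textsuperscript{bis}}\label{thm:exist}
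Let $0<t\leq 1$. There are a continuous irreducible self-representation $\ro_t$ of $\Isomi$ and a $\ro_t$-equivariant embedding $f_t\colon\HHI\to\HHI$ with
\begin{equation}\label{eq:main}
\cosh d\big(f_t(x),f_t(y)\big)=\big(\cosh d(x,y)\big)^t \qquad (x,y\in\HHI).
\end{equation}
\end{customthm}

\begin{imain}\label{thm:class}
Any irreducible homomorphism $\Isomi\to\Isomi$, continuous or not, is conjugate to $\ro_t$ for exactly one $t\in(0,1]$.
\end{imain}

Here is the idea of the classification. Let $\OO$ be the stabiliser of a point $o$. Compressing a representation to its $\OO$-fixed vectors gives one operator $T_a$ for each value $a$ of $\cosh d(go,o)$. In a right triangle, the hyperbolic cosine of the hypotenuse is the product of those of the legs. In infinite dimensions, a direction perpendicular to finitely many given ones is always available, and this yields $T_aT_b=T_{ab}$. Each $T_a$ preserves the light cone and so has an eigenvector. Irreducibility then makes $T_a$ a scalar, which can only be $a^t$.

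\subsection{Further considerations}
In~\cite{MP19}, the following is an ingredient of the classification. Here it is an immediate consequence.

\begin{imain}\label{thm:auto}
All irreducible homomorphisms $\Isomi\to\Isomi$ are continuous.
\end{imain}

The individual devices are classical; the contribution of this note is to combine them so that the classification becomes short. The identity $T_aT_b=T_{ab}$ is a Lorentzian case of the multiplicativity theorems of Ismagilov and Olshanski for unitary representations~\cite{Olshanski,Neretin}. Finding an eigenvector by a fixed-point theorem is Krein's method~\cite{Krein}. The construction of $f_t$ is the known binomial argument; compare~\cite{Monod} and~\cite[Prop.~3.8]{WY}. Proposition~\ref{prop:bounded} is due to Ricard and Rosendal~\cite{RR}. We include a proof, modelled on Bergman's for symmetric groups~\cite{Bergman}.

Our statements differ from those of~\cite{MP19} in one place. In the M\"obius formulation, the arXiv version of that paper calls the action of $\Isom(E)$ ``affinely irreducible'' where Theorem~\ref{thm:mob} says ``affinely cyclic''. If irreducible is taken to mean that no proper non-empty closed affine subspace is invariant, then that assertion is false for every $t<1$, as we show in Section~\ref{sec:PS}. Theorems~\ref{thm:exist}, \ref{thm:class} and~\ref{thm:auto} are unaffected and are proved in full.

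\setcounter{tocdepth}{1}
\tableofcontents

\section{Notation and preliminaries}
\subsection{The linear model}
Let $H$ be a separable real Hilbert space of infinite dimension. We write vectors of the Hilbert space $V=\R\oplus H$ as $x=x_0\oplus x'$ and set
\begin{gather*}
B(x,y)=x_0y_0-\langle x',y'\rangle,\qquad o=1\oplus 0,\\
C=\{x : x_0\geq\|x'\|\},\qquad \HHI=\{x\in C : B(x,x)=1\}.
\end{gather*}
The distance on $\HHI$ is given by $\cosh d=B$ and induces the norm topology. The scalar product of $V$ is
\begin{equation}\label{eq:scalar}
\langle x,y\rangle=2B(x,o)B(y,o)-B(x,y).
\end{equation}

The group $G=\Isomi$ carries the topology of pointwise convergence. It is identified with the group of bounded invertible operators of $V$ preserving $B$ and $C$; see~\cite[Prop.~3.4]{BIM}. It is transitive on $\HHI$, and the stabiliser of $o$ is the orthogonal group $\OO=\OO(H)$. Since $\OO$ is transitive on each sphere around $o$, the double coset $\OO g\OO$ is determined by the number
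\[
|g|=B(go,o)\in[1,\infty).
\]

A subset of $V$ is \emph{total} if it spans a dense subspace, or equivalently if no non-zero vector is $B$-orthogonal to it. A homomorphism $G\to G$ is \emph{irreducible} if $0$ and $V$ are the only closed invariant subspaces, that is, if every non-zero vector has a total orbit.

\begin{lem}\label{lem:gram}
Let $f,\tilde f\colon X\to\HHI$ be maps with total images such that $B(f(x),f(y))=B(\tilde f(x),\tilde f(y))$ for all $x,y\in X$. Then $\tilde f=g\circ f$ for a unique $g\in G$.
\end{lem}

\begin{proof}
After composing with isometries, we may assume that $f$ and $\tilde f$ both send some point of $X$ to $o$. Then~\eqref{eq:scalar} gives $\langle f(x),f(y)\rangle=\langle\tilde f(x),\tilde f(y)\rangle$. Hence $f(x)\mapsto\tilde f(x)$ extends to an orthogonal operator of $V$. It fixes $o$, so it lies in $\OO$. Uniqueness follows from totality.
\end{proof}

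\subsection{The M\"obius model}\label{sec:model}
This standard description is needed only for Theorem~\ref{thm:mob}. Choose isotropic vectors $\xi_\infty,\xi_0\in C$ with $B(\xi_\infty,\xi_0)=1$; the group $G$ is transitive on such pairs. Identify their $B$-orthogonal complement with $E$ so that $B$ restricts to $-2\langle\cdot,\cdot\rangle$. The isotropic vectors $x$ with $B(x,\xi_\infty)=1$ are then exactly the vectors $\xi_v=\|v\|^2\xi_\infty+\xi_0+v$ with $v\in E$, and
\[
B(\xi_u,\xi_v)=\|u-v\|^2.
\]
Thus $E\cup\{\infty\}$ parametrises the isotropic rays of $C$, and the action on these rays identifies $G$ with $\Mob(E)$. An element $g$ is a similarity of ratio $\lambda$ if and only if $g\xi_\infty=\lambda\xi_\infty$. In that case $g\xi_v=\lambda\inv\xi_{gv}$.

\subsection{Two fixed-point theorems}
\emph{Cartan's theorem} says that a group of isometries of a complete CAT(0) space, such as $\HHI$ or a Hilbert space, fixes a point if it has a bounded orbit~\cite[II.2.8]{BH}. The \emph{Schauder--Tychonoff theorem} says that a continuous self-map of a non-empty compact convex set in a Hausdorff locally convex space has a fixed point~\cite[5.28]{Rudin}.

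\section{Powers of the Minkowski form}
Fix $0<t\leq1$. This section proves Theorem~\ref{thm:exist}.

\subsection{Definition of \texorpdfstring{$f_t$ and $\ro_t$}{the representation}}
The binomial series reads
\[
(1-z)^t=1-\sum_{j\geq1}c_jz^j,\qquad c_j=\frac{t(1-t)(2-t)\cdots(j-1-t)}{j!}\geq0.
\]
Letting $z\to1$ gives $\sum c_j=1$, so the series converges uniformly on $[-1,1]$. For $x\in C\setminus\{0\}$, put
\begin{equation}\label{eq:def}
f_t(x)=x_0^t\,\Big(1\oplus\bigoplus_{j\geq1}\sqrt{c_j}\,(x'/x_0)^{\otimes j}\Big)\ \in\ \R\oplus\bigoplus_{j\geq1}H^{\otimes j}.
\end{equation}
This map is continuous and homogeneous of degree $t$. For the Minkowski form of the target, it satisfies
\begin{equation}\label{eq:power}
B\big(f_t(x),f_t(y)\big)=(x_0y_0)^t\Big(1-\frac{\langle x',y'\rangle}{x_0y_0}\Big)^t=B(x,y)^t.
\end{equation}

The closed span of the image contains $f_t(o)=1\oplus0$, so it has the form $\R\oplus H_t$. The Hilbert space $H_t$ is separable, and it is infinite-dimensional because $c_1>0$. We identify it with $H$. Now $f_t$ maps $C\setminus\{0\}$ to itself, fixes $o$, and restricts to an embedding $\HHI\to\HHI$ satisfying~\eqref{eq:main}. Positive multiples of points of $\HHI$ are dense in $C$, so $f_t(\HHI)$ is total.

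For $g\in G$, Lemma~\ref{lem:gram} gives a unique $\ro_t(g)\in G$ with
\begin{equation}\label{eq:equiv}
\ro_t(g)f_t(x)=f_t(gx)\qquad(x\in\HHI).
\end{equation}
Uniqueness makes $\ro_t$ a homomorphism. By homogeneity and continuity, \eqref{eq:equiv} holds on all of $C\setminus\{0\}$.

To see that $\ro_t$ is continuous, let $g_n\to e$. By~\eqref{eq:scalar}, we have $\|hv\|^2=2B(v,h\inv o)^2-B(v,v)$ for $h\in G$ and $v\in V$, so the operator norm of $h$ is bounded in terms of $|h|$. Since $|\ro_t(g_n)|=|g_n|^t$, the operators $\ro_t(g_n)$ are uniformly bounded. They converge pointwise to the identity on the total set $f_t(\HHI)$, and hence on $V$.

\subsection{Irreducibility}
\begin{lem}\label{lem:line}
The only vectors fixed by $\ro_t(\OO)$ are the multiples of $o$.
\end{lem}

\begin{proof}
Let $w$ be fixed and let $x\in\HHI$. Take an orthonormal sequence $(e_n)$ in $H$ and $k_n\in\OO$ with $k_nx=x_0\oplus\|x'\|e_n$. By~\eqref{eq:def}, the bounded sequence $f_t(k_nx)$ converges weakly to $x_0^t\,o$. Hence
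\[
B(w,f_t(x))=\lim_nB(w,f_t(k_nx))=w_0\,x_0^t=B(w_0\,o,f_t(x)).
\]
Totality gives $w=w_0\,o$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:exist}]
Let $W\se V$ be a closed invariant subspace. The group $\ro_t(\OO)$ fixes $o$, so it acts by orthogonal operators and commutes with the orthogonal projection onto $W$. By Lemma~\ref{lem:line}, this projection sends $o$ to a multiple of $o$, that is, to $o$ or to $0$.

In the first case, $W$ contains the total orbit $f_t(\HHI)$ of $o$, so $W=V$. In the second case, $W$ is $B$-orthogonal to $o$ and hence to its orbit, so $W=0$.
\end{proof}

\section{On actions of the orthogonal group}
The following result of~\cite{RR} involves no continuity assumption.

\begin{prop}\label{prop:bounded}
Every isometric action of $\OO$ on a metric space has bounded orbits.
\end{prop}

\begin{proof}
Choose a point $p$ and put $L(g)=d(gp,p)$. Then $L(gh)\leq L(g)+L(h)$ and $L(g\inv)=L(g)$. Call a closed subspace $A\se H$ a \emph{half} if its dimension and codimension are both infinite. Any isometric isomorphism between two halves extends to an element of $\OO$. Write $\Fix(A)<\OO$ for the pointwise stabiliser of $A$, and $\OO(A)=\Fix(A^\perp)$.

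\smallskip
\emph{Step 1: $L$ is bounded on $\OO(A)$ for each half $A$.}
These subgroups are all conjugate, so it suffices to treat one of them. Write $H=\bigoplus_{n\geq1}H_n$ as an orthogonal sum of halves. For some $n$, every $h\in\OO(H_n)$ agrees on $H_n$ with an element $\hat h\in\OO$ satisfying $L(\hat h)\leq n$. Indeed, if there were a counterexample $h_n$ for each $n$, then $L(\bigoplus_n h_n)$ would exceed every integer.

Fix such an $n$. Choose a half $A$ and $s\in\OO(H_n)$ such that $H_n$ is the orthogonal sum of the spaces $s^jA$, $j\in\Z$. Given $g\in\OO(A)$, let $h\in\OO(H_n)$ act as $s^jgs^{-j}$ on $s^jA$ for $j\geq0$, and trivially for $j<0$. Since $s$ is trivial on $H_n^\perp$, we have
\[
g=hsh\inv s\inv=\hat hs\hat h\inv s\inv.
\]
Thus $L(g)\leq2n+2L(s)$.

\smallskip
\emph{Step 2: $\OO$ is a product of six such subgroups.}
Fix orthogonal halves $A_1,A_2$ whose sum is a half, and let $K_i=\Fix(A_i)=\OO(A_i^\perp)$. Given $g\in\OO$, choose orthonormal sequences $(u_n)$ in $A_1$ and $(v_n)$ in $A_2$ with $gu_n\perp v_m$ for all $n,m$. This can be done inductively, as each new vector is subject to finitely many linear conditions. Let $U_1$ be the closed span of the $u_n$, and $U_2$ that of the $v_{2n}$.

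The orthogonal sums $U_1\oplus U_2$ and $gU_1\oplus U_2$ are halves, since they are orthogonal to all $v_{2n+1}$. Hence some element of $\Fix(U_2)$ agrees with $g$ on $U_1$, which means that $g\in\Fix(U_2)\Fix(U_1)$. Moreover, some element of $K_2$ maps $U_1$ onto $A_1$, so $\Fix(U_1)\se K_2K_1K_2$. Likewise $\Fix(U_2)\se K_1K_2K_1$. Therefore $\OO=(K_1K_2)^3$, and $L$ is bounded by Step~1.
\end{proof}

\section{Self-representations of \texorpdfstring{$\Isomi$}{Is(H)}}
Let $\ro\colon G\to G$ be any irreducible homomorphism. By Proposition~\ref{prop:bounded} and Cartan's theorem, $\ro(\OO)$ fixes a point of $\HHI$. After conjugating $\ro$, we may assume that this point is $o$, so that $\ro(\OO)\se\OO$.

\subsection{The operators \texorpdfstring{$T_a$}{T}}
Let $U\se V$ be the space of $\ro(\OO)$-fixed vectors and $P$ the orthogonal projection onto $U$. Since $U$ is the sum of $\R o$ and a closed subspace of $H$, the form $B$ is non-degenerate on $U$, and $B(x,w)=B(Px,w)$ for $w\in U$. Moreover, $P$ preserves the coordinate $x_0$ and the cone $C$.

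The bounded operator $P\ro(g)|_U$ depends only on $\OO g\OO$. We can therefore define $T_a\colon U\to U$, for $a\geq1$, by
\[
T_{|g|}=P\ro(g)|_U.
\]
Then $T_1$ is the identity. Since $|h\inv g|=B(go,ho)$, we have
\begin{equation}\label{eq:coeff}
B\big(\ro(g)v,\ro(h)w\big)=B\big(T_{B(go,ho)}\,v,\,w\big)\qquad(g,h\in G;\ v,w\in U).
\end{equation}

\begin{lem}\label{lem:mult}
$T_aT_b=T_{ab}$ for all $a,b\geq1$.
\end{lem}

\begin{proof}
Fix $b\geq1$ and $v\in U$. We look for a vector $z\in V$ such that
\begin{equation}\label{eq:z}
B\big(z,\ro(h)w\big)=B\big(T_{b|h|}\,v,\,w\big)\qquad\text{for all $w\in U$}
\end{equation}
holds for every $h\in G$.

First let $h$ range over a finite set $S\se G$. Choose a unit vector $u\in H$ orthogonal to $(ho)'$ for all $h\in S$, and $g\in G$ with $go=b\oplus\sqrt{b^2-1}\,u$. Then $B(go,ho)=b|h|$ for $h\in S$. By~\eqref{eq:coeff}, the vector $z=\ro(g)v$ solves~\eqref{eq:z} for all $h\in S$. Its norm does not depend on $S$, because $g$ stays in one double coset. Closed balls of $V$ are weakly compact and the conditions~\eqref{eq:z} are weakly closed, so some $z$ solves~\eqref{eq:z} for all $h\in G$.

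This solution is unique, since $\ro(G)U$ is total. For $k\in\OO$ we have $|k\inv h|=|h|$, so $\ro(k)z$ is also a solution. Hence $z\in U$. By~\eqref{eq:coeff}, the left-hand side of~\eqref{eq:z} now equals $B(T_{|h|}z,w)$. Thus $T_az=T_{ab}v$ for all $a\geq1$, and the case $a=1$ gives $z=T_bv$.
\end{proof}

\begin{lem}\label{lem:scalar}
Each $T_a$ is a scalar.
\end{lem}

\begin{proof}
The set $D=\{v\in U\cap C : v_0=1\}$ is non-empty, convex and weakly compact. Both $\ro(G)$ and $P$ preserve $C\setminus\{0\}$. Hence $v\mapsto T_av/(T_av)_0$ is a well-defined, weakly continuous self-map of $D$. The Schauder--Tychonoff theorem provides $q\in D$ and $\lambda>0$ with $T_aq=\lambda q$.

By irreducibility, $\ro(G)q$ is total in $V$. Its projection $\{T_bq : b\geq1\}$ therefore spans a dense subspace of $U$. By Lemma~\ref{lem:mult}, we have $T_aT_bq=T_bT_aq=\lambda T_bq$. Thus $T_a=\lambda$.
\end{proof}

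\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorems~\ref{thm:class} and~\ref{thm:auto}]
Let $\fhi(a)$ be the scalar $T_a$. Define an equivariant map $f\colon\HHI\to\HHI$ by $f(go)=\ro(g)o$. Its image is total, and~\eqref{eq:coeff} gives
\[
B\big(f(x),f(y)\big)=\fhi\big(B(x,y)\big).
\]
In particular $\fhi\geq1$. By Lemma~\ref{lem:mult}, the function $s\mapsto\log\fhi(e^s)$ is additive on $[0,\infty)$. Being non-negative, it is monotone and hence linear. Thus $\fhi(a)=a^t$ for some $t\geq0$.

We have $t>0$ because $f$ is not constant. To see that $t\leq 1$, take points $x=a\oplus x'$ and $y=a\oplus(-x')$ of $\HHI$. Then $B(x,y)=2a^2-1$. Both $f(x)$ and $f(y)$ lie at distance $r$ from $o$, where $\cosh r=a^t$. The triangle inequality gives
\[
(2a^2-1)^t\leq\cosh2r=2a^{2t}-1.
\]
Letting $a\to\infty$, we obtain $2^t\leq2$.

Now Lemma~\ref{lem:gram} provides $h\in G$ with $h\circ f=f_t$. For each $g\in G$, the operators $h\ro(g)h\inv$ and $\ro_t(g)$ both send $f_t(x)$ to $f_t(gx)$, so they are equal. Thus $\ro$ is conjugate to $\ro_t$. In particular it is continuous.

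Finally, an isometry conjugating $\ro_s$ to $\ro_t$ must fix $o$, by Lemma~\ref{lem:line}. Then $|g|^s=|\ro_s(g)|=|\ro_t(g)|=|g|^t$ for all $g$, so $s=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mob}]
We use the notation of Section~\ref{sec:model}. By~\eqref{eq:power}, the vectors $f_t(\xi_\infty)$ and $f_t(\xi_0)$ are isotropic and their $B$-product is~$1$. After composing $f_t$ with an isometry and conjugating $\ro_t$ accordingly, we may assume that $f_t$ fixes $\xi_\infty$ and $\xi_0$. Then~\eqref{eq:power} shows that $f_t(\xi_v)=\xi_{\eta(v)}$ for a map $\eta\colon E\to E$ with
\[
\eta(0)=0,\qquad\|\eta(u)-\eta(v)\|=\|u-v\|^t.
\]

If $g$ is a similarity of ratio $\lambda$, then $\ro_t(g)\xi_\infty=f_t(\lambda\xi_\infty)=\lambda^t\xi_\infty$. Hence $\ro_t(g)$ is a similarity of ratio $\lambda^t$, and $\ro_t(g)\eta(v)=\eta(gv)$ by~\eqref{eq:equiv}. In particular, the image of the translation by $v$ sends $0$ to $\eta(v)$, which has norm $\|v\|^t$.

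The orbit of $0$ under $\ro_t(\Isom(E))$ is $\eta(E)$. The span of $\xi_\infty$ and of all the $\xi_{\eta(v)}$ is $\ro_t(G)$-invariant, hence dense in $V$. Projecting to $E$, we see that $\eta(E)$ spans a dense subspace. As it contains $0$, it lies in no proper closed affine subspace.

Lastly, the image of the homothety $v\mapsto v/2$ is a strict contraction fixing $0$. A non-empty closed affine subspace invariant under the images of all similarities therefore contains $0$. It then contains $\eta(E)$, and so equals $E$.
\end{proof}

\section{An affine post-scriptum}\label{sec:PS}
Nothing above depends on this section. It shows that, for $t<1$, the action of $\Isom(E)$ in Theorem~\ref{thm:mob} cannot be made irreducible in the strong sense, whichever representation is chosen. The argument is a case of the criterion of Bekka, Pillon and Valette~\cite{BPV}.

\begin{prop}
Let $0<t<1$. Consider a continuous isometric action of $\Isom(E)$ on a real Hilbert space $E'$ in which the translation by $v$ moves the origin by $\|v\|^t$. Then some proper non-empty closed affine subspace of $E'$ is invariant.
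\end{prop}

\begin{proof}
By Proposition~\ref{prop:bounded} and Cartan's theorem, $\OO(E)$ fixes a point, which we take as a new origin. Its orbit map is an equivariant map $\eta\colon E\to E'$ with $\eta(0)=0$ and $\|\eta(v)\|=\|v\|^t+O(1)$. We may assume that $\eta(E)$ spans a dense subspace, since otherwise its closed span is the required subspace.

The distance $\|\eta(u)-\eta(v)\|$ is a continuous function of $\|u-v\|$. For any such map on an infinite-dimensional Hilbert space, Schoenberg's theorem~\cite{Schoenberg} gives $c\geq0$ and a positive measure $\mu$ on $(0,\infty)$, with $\int\min(1,s)\,d\mu(s)<\infty$, such that
\[
\|\eta(u)-\eta(v)\|^2=c\|u-v\|^2+2\int\big(1-e^{-s\|u-v\|^2}\big)\,d\mu(s).
\]
The growth of $\eta$ forces $c=0$ and $\mu\neq0$. Choose $\delta>0$ such that $m=\mu([\delta,\infty))$ is positive; it is finite. For finitely many reals $a_i$ with sum zero, we have
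\[
\Big\|\sum_ia_i\eta(v_i)\Big\|^2=\int\sum_{i,j}a_ia_j\,e^{-s\|v_i-v_j\|^2}\,d\mu(s).
\]
The integrand is non-negative, because Gaussian kernels are of positive type. Integrating only over $[\delta,\infty)$ therefore defines a quadratic form $Q$ on $E'$ with $0\leq Q\leq\|\cdot\|^2$. It is invariant under the linear part of the action, and $0<Q(\eta(v))\leq2m$ for $v\neq0$.

Write $Q(x)=\langle Sx,x\rangle$ with $S$ self-adjoint. Choose $\epsilon>0$ such that the spectral projection $\Pi$ of $S$ for $[\epsilon,1]$ is non-zero. Then $\Pi$ commutes with the linear part, and $\epsilon\|\Pi\eta(v)\|^2\leq2m$ for all $v$. The induced action on $E'/\ker\Pi$ thus has a bounded orbit, and hence a fixed point. The preimage of this point is the required subspace.
\end{proof}

\end{document}
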